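# Controlling multi-photon bound states in a coupled resonator array with a nonlocally coupled two-level emitter

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a two-level emitter coupled to two adjacent resonators of a one-dimensional array, for an arbitrary number $N$ of excitations. For unequal coupling strengths, we prove that every subspace has a bound state on each side of its continuum. For equal strengths, the upper single-photon bound state is known to appear at a threshold. We prove that upper bound states appear at this threshold for all $N$ at once. At a higher emitter frequency, those with $N\ge2$ disappear again while the single-photon state survives. We give the exact condition for this second change and, at strong coupling, locate it within an interval of width independent of the coupling. For every $N$, the photon cloud leans toward the more strongly coupled resonator, but perfect chirality is possible only for $N=1$.

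## I. Introduction

An emitter coupled to a photonic band can hold light in its vicinity [1]. Coupled-resonator arrays (CRAs) are a natural setting for such atom-photon bound states [2,3]. When the emitter couples at several points, interference makes the bound states tunable [4] and chiral [5].

Lu, Li, Lu and Zhou [6] considered a two-level emitter (2LE) coupled to two adjacent resonators. They showed that the upper single-photon bound state can disappear when the two couplings are equal. Their plots also indicate that the larger coupling fixes the direction of the chirality. Their analysis, like a recent count for several emitters [7], concerns one excitation.

Less is known for more excitations. Calajó *et al.* [8] and Shi *et al.* [9] found multi-photon bound states. Using weak- and strong-coupling expansions, a variational ansatz and numerics, Shi *et al.* concluded that these exist for all $N$ when the self-energy diverges at the band edge. They also noted that in three dimensions a single-photon state may exist without multi-photon ones. Recent work treats the limit on binding set by a Kerr repulsion [10]. For power-law baths, numerics show either a stepwise or a direct onset of a many-photon ground state, depending on the exponent [11]. These works do not determine what happens for $N\ge2$ at the transition of Ref. [6], where the self-energy stays finite.

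In this work, we treat all $N$ without approximation. In units of the hopping strength $J$, the Hamiltonian of Ref. [6] is

$$
H=\Omega\sigma_+\sigma_-+\sum_j\left[\omega_c a_j^\dagger a_j-(a_{j+1}^\dagger a_j+\mathrm{H.c.})\right]+\left[(g_0a_0^\dagger+g_1a_1^\dagger)\sigma_-+\mathrm{H.c.}\right],\tag{1}
$$

with $g_0,g_1\ge0$ not both zero. It conserves $\hat N=\sigma_+\sigma_-+\sum_ja_j^\dagger a_j$. By an upper (lower) bound state we mean an eigenstate lying above (below) the whole continuum of its subspace.

We first show that there are numbers $N_\pm\in\{0,1,\dots,\infty\}$ such that upper ($+$) or lower ($-$) bound states exist exactly for $1\le N\le N_\pm$. We then prove the prediction of Ref. [9] for this system:

$$
N_-=\infty\ \text{always},\qquad N_+=\infty\ \text{if } g_0\ne g_1.\tag{2}
$$

Our main result concerns $g_0=g_1=g$. Let $\delta=\Omega+g^2-\omega_c-2$, so that the transition of Ref. [6] lies at $\delta=0$. For every $g>0$ there is a $\delta_0(g)>0$ such that

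$$
N_+=\begin{cases}
0, & \delta\le0,\\
\infty, & 0<\delta<\delta_0(g),\\
\infty, & g>4\ \text{and}\ 0<\delta\le\max(g^2,\,2g^2-20),\\
1, & \delta\ge\min(2g^2,\,g^4/4).
\end{cases}\tag{3}
$$

The necessary and sufficient condition for $N_+=1$ is Eq. (17).

## II. The multi-excitation spectrum

To treat both sides together, we set $G=(\omega_c+2)\hat N-H$ for the upper side and $G=H-(\omega_c-2)\hat N$ for the lower side. We substitute $a_j\to(-1)^ja_j$ in the first case and $\sigma_\pm\to-\sigma_\pm$ in the second. Then

$$
G=\Delta\sigma_+\sigma_-+K-\sigma_+a(v)-\sigma_-a^\dagger(v),\qquad K=\int_k\omega_k\,a^\dagger(k)a(k),\tag{4}
$$

where $\int_k=\int_{-\pi}^{\pi}dk/2\pi$, $a(f)=\int_kf^*(k)a(k)$, and

$$
\omega_k=2-2\cos k,\qquad v(k)=g_0\mp g_1e^{-ik},\qquad \Delta=2\pm(\omega_c-\Omega).
$$

Upper signs refer to the upper side. Let $G_N$ be the bounded restriction of $G$ to $N$ excitations, and let $E_N$ be the bottom of its spectrum, with $E_0=0$. We write $\langle f,h\rangle=\int_kf^*h$ and define, for $x>0$,

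$$
r_x=\frac{v}{x+\omega},\qquad \Sigma(x)=\langle v,r_x\rangle,\qquad D(x)=\Delta+x-\Sigma(x).\tag{5}
$$

A single-photon bound state of energy $-b$ obeys $D(b)=0$. Since $D'\ge1$, it is unique, and it exists exactly when $D(0^+)<0$.

### A. The edge of the continuum

The continuum (essential spectrum) of $G_N$ begins at $E_{N-1}$. Results of this type are standard [12], and the proof here is short. For any $N$-excitation state $\phi$, the commutation relations give

$$
(G_{N-1}+\omega_k-E)\,a(k)\phi=v(k)\sigma_-\phi+a(k)(G_N-E)\phi.\tag{6}
$$

Suppose that $E<E_{N-1}$ lies in the essential spectrum. Then there are unit vectors $\phi_n$ tending weakly to zero with $(G_N-E)\phi_n\to0$. Up to an error that vanishes in norm,

$$
a(k)\phi_n=v(k)(G_{N-1}+\omega_k-E)^{-1}\sigma_-\phi_n .
$$

Approximate $\omega_k$ within $\eta$ by a step function, and let $V$ be the finite-dimensional span of the restrictions of $v$ to the steps. The resolvent changes by $O(\eta)$, so the mean number of photons in modes orthogonal to $V$ is at most $O(\eta^2)+o(1)$. However, the $N$-excitation states with no such photon form a finite-dimensional space. Weak convergence therefore forces this number to be at least $1-o(1)$, a contradiction for small $\eta$.

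Conversely, apply $a^\dagger(f_n)$ to approximate ground states of $G_{N-1}$, with normalized $f_n$ concentrating at $k=0$. Since $\omega f_n\to0$ and $\langle v,f_n\rangle\to0$, this gives such a sequence at $E=E_{N-1}$.

Hence the binding energy $\varepsilon_N=E_{N-1}-E_N$ is nonnegative, and the $N$-excitation subspace has a bound state exactly when $\varepsilon_N>0$.

### B. Ordering of the binding energies

We next show that

$$
\varepsilon_1\ge\varepsilon_2\ge\varepsilon_3\ge\cdots,\tag{7}
$$

which makes $N_\pm$ well defined. We adapt the stable-polynomial argument that Wei [13] uses for sector growth rates, which goes back to work on exclusion processes [14].

Consider first finitely many modes with couplings $v_i>0$. Represent a state by a polynomial $\Phi=A(z)+\zeta B(z)$, where $a_i^\dagger=z_i$, $a_i=\partial_i$, and $\zeta$ marks the excited emitter. Call $\Phi$ stable if it has no zero when all its variables lie in the open upper half-plane. If $\Phi(0)=1$, Hurwitz's theorem shows that this is equivalent to $A\neq0$ and $\mathrm{Im}(B/A)\le0$ on that domain.

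Put $\ell=\sum v_iz_i$ and $\partial_v=\sum v_i\partial_i$. For $s>0$, each of the following maps preserves stability and $\Phi(0)=1$:

- The map $e^{-s(\Delta\sigma_+\sigma_-+K)}$ rescales the variables by positive factors.
- The map $e^{s\sigma_-a^\dagger(v)}$ substitutes $\zeta\to\zeta+s\ell(z)$.
- The map $e^{s\sigma_+a(v)}$ sends $B\to B+s\,\partial_vA$. The zeros $\lambda_m$ of $\lambda\mapsto A(z+\lambda v)$ lie in the lower half-plane, so $\partial_vA/A=-\sum_m1/\lambda_m$ has nonpositive imaginary part.

By the Lie product formula and Hurwitz's theorem, $e^{-sG}(1+\ell)^{N+1}$ is stable. Setting all variables equal to $\lambda$ gives a real polynomial $\sum_nc_n(s)\lambda^n$ with only real zeros. Newton's inequalities then give $c_N^2\ge c_{N-1}c_{N+1}$.

In the monomial basis, $-G_n$ is irreducible and has nonnegative off-diagonal entries. By the Perron–Frobenius theorem, $c_n(s)e^{sE_n}$ tends to a positive constant as $s\to\infty$. Hence $2E_N\le E_{N-1}+E_{N+1}$ for finitely many modes.

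For the array, round $\omega_k$ down to a multiple of $\eta$. This changes $G_N$ by at most $N\eta$ in norm. Only the finitely many restrictions of $v$ to the steps now couple to the 2LE. The other modes have nonnegative energies, and some have energy zero. The lowest energy with $N$ excitations is thus the minimum of the finite-mode energies over $n\le N$. The running minimum of a convex sequence is convex, so letting $\eta\to0$ proves Eq. (7).

### C. A constraint on the last bound state

Let $\psi$ be any normalized bound state of $G_N$, with energy $E<E_{N-1}$, and put $\chi=\sigma_-\psi$. Equation (6) gives

$$
a(k)\psi=v(k)\,(G_{N-1}-E+\omega_k)^{-1}\chi.\tag{8}
$$

In particular $\chi\ne0$, since otherwise $\psi$ would contain no excitation. Let $\rho$ be the spectral measure of $G_{N-1}-E$ in the vector $\chi$. It has compact support in $x>0$. Its total weight $p=\int d\rho\le1$ is the population of the excited level.

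Two identities follow. Applying $\sigma_-$ to $(G-E)\psi=0$ gives $(\Delta+K-E)\chi=\sigma_-\sigma_+a(v)\psi$. We take the scalar product with $\chi$. Because $\sigma_-\chi=0$, we have $\langle\chi|K|\chi\rangle=\langle\chi|G|\chi\rangle$. By Eq. (8), $\langle\chi|a(v)|\psi\rangle=\int\Sigma\,d\rho$. Thus

$$
\int D(x)\,d\rho(x)=0.\tag{9}
$$

Equation (8) also gives $\langle\psi|K|\psi\rangle=\int\langle r_x,\omega r_x\rangle d\rho=\int(\Sigma+x\Sigma')\,d\rho$. Adding the terms of Eq. (4), we obtain

$$
E=\int\left[\Delta-\Sigma(x)+x\Sigma'(x)\right]d\rho(x).\tag{10}
$$

Next, for any square-integrable $f$ we have $[G,a^\dagger(f)]=a^\dagger(\omega f)-\langle v,f\rangle\sigma_+$. Hence $[a(f),[G,a^\dagger(f)]]=\langle f,\omega f\rangle$, whose expectation value is the sum rule

$$
\langle\psi|a(f)(G-E)a^\dagger(f)|\psi\rangle+\langle\psi|a^\dagger(f)(G-E)a(f)|\psi\rangle=\langle f,\omega f\rangle.\tag{11}
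$$

Now suppose that $1\le N_\pm<\infty$, and let $\psi$ be a ground state of $G_N$ with $N=N_\pm$. We call it the last bound state. Its energy is $E=\inf_nE_n$, so the first term of Eq. (11) is nonnegative. Evaluating the second with Eq. (8) gives

$$
\int x\,|\langle f,r_x\rangle|^2\,d\rho(x)\le\langle f,\omega f\rangle\qquad\text{for all } f.\tag{12}
$$

Whenever a single-photon bound state exists and Eq. (12) cannot hold, the number of bound excitations is unlimited.

Take $f=r_y$ with $y>0$. Then $\langle f,\omega f\rangle\le\Sigma(y)$ and $\langle f,r_x\rangle\ge\Sigma(y)/(x+4)$, so

$$
\Sigma(y)\int\frac{x\,d\rho(x)}{(x+4)^2}\le1.\tag{13}
$$

If $v(0)\neq0$, then $\Sigma(0^+)=\infty$. A single-photon bound state exists, and Eq. (13) fails for small $y$. Since $v(0)=g_0\mp g_1$, this proves Eq. (2).

The arguments of this section hold for any finite set of couplings $g_j$. They give $N_\pm=\infty$ whenever $\sum_j(\mp1)^jg_j\ne0$.

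## III. The upper bound states at equal coupling strengths

For $g_0=g_1=g$ on the upper side, $|v|^2=g^2\omega$ and $\delta=g^2-\Delta$. We introduce $t(x)=\sqrt{x/(x+4)}\in(0,1)$, so that

$$
x=\frac{4t^2}{1-t^2},\qquad I(x)\equiv\int_k\frac1{x+\omega_k}=\frac{1-t^2}{4t},\qquad x\frac{dt}{dx}=\frac{t(1-t^2)}2.\tag{14}
$$

Then

$$
\Sigma=g^2(1-t),\qquad D=x+g^2t-\delta.\tag{15}
$$

Thus $\varepsilon_1>0$ exactly when $\delta>0$, as found in Ref. [6]. By Eq. (7), no subspace has an upper bound state for $\delta\le0$. This is the first line of Eq. (3). From now on $\delta>0$, $b=\varepsilon_1$ and $\tau=t(b)$.

### A. Disappearance of the multi-photon states

By Eq. (7), $N_+=1$ exactly when $\varepsilon_2=0$. We solve the two-excitation problem by the usual treatment of the 2LE as a hard-core boson [9].

Let $\nu$ be the spectral measure of $G_1$ in the state $|e\rangle$ with the emitter excited, so that $\int d\nu(y)/(y+x)=1/D(x)$. It has three parts:

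- the weight $Z=1/D'(b)$ at $y=-b$;
- the density $g^2T/\{\pi[(y+\delta)^2+g^4T^2]\}$ on $0<y<4$, where $T=\sqrt{y/(4-y)}$;
- the weight $1/D'(-y_0)$ at the root $y_0>4$ of $D(-y_0)=0$, which is the level on the other side of the band.

The operator $G_2$ is the compression of $h=G_1\otimes1+1\otimes G_1$ to the symmetric states orthogonal to $|ee\rangle$. The spectrum of $h$ below $-b$ consists of the simple eigenvalue $-2b$, whose eigenvector is not orthogonal to $|ee\rangle$. A bound state of $G_2$ therefore has energy $-b-x$ with $0<x<b$, and it is proportional to $(h+b+x)^{-1}|ee\rangle$. It exists exactly when

$$
\Pi(x)\equiv\langle ee|(h+b+x)^{-1}|ee\rangle=\frac{Z}{D(x)}+\int_{y\ge0}\frac{d\nu(y)}{D(y+b+x)}\tag{16}
$$

vanishes. On $(0,b)$ the function $\Pi$ decreases strictly to $-\infty$. So there is at most one two-photon bound state, and $\varepsilon_2>x$ is equivalent to $\Pi(x)>0$. Letting $x\to0$ gives, for $\delta>0$,

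$$
N_+=1\quad\Longleftrightarrow\quad\int_{y\ge0}\frac{d\nu(y)}{D(y+b)}\le\frac Z\delta.\tag{17}
$$

This single integral decides whether any subspace with $N\ge2$ has an upper bound state.

For an explicit range, we use $D(y+b)\ge y$ and

$$
\int_{y\ge0}\frac{d\nu}{y}=\lim_{x\to0^+}\left[\frac1{D(x)}-\frac Z{x-b}\right]=\frac Zb-\frac1\delta .
$$

The inequality in Eq. (17) therefore holds if $\delta/b\le1+D'(b)$. Since

$$
\frac\delta b=1+\frac{g^2(1-\tau^2)}{4\tau},\qquad D'(b)=1+\frac{g^2(1-\tau^2)^2}{8\tau},
$$

this condition reads $g^2(1-\tau^4)\le8\tau$. Equality holds at a unique $\tau_*<\min(1,g^2/8)$. As $\delta=b+g^2\tau$ increases with $\tau$, we find

$$
N_+=1\quad\text{for}\quad\delta\ge\tfrac12g^2\tau_*(3+\tau_*^2).\tag{18}
$$

This threshold is less than $2g^2\tau_*<\min(2g^2,g^4/4)$, which proves the last line of Eq. (3).

### B. The energy of a last bound state

We now show that a last bound state cannot be deeply bound. Assume $N_+<\infty$. With Eqs. (14) and (15), Eq. (10) becomes

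$$
-E=\int\left[\delta-\frac{g^2}2(t+t^3)\right]d\rho.\tag{19}
$$

In Eq. (12), take $f=v/[(\omega+\eta)(\omega+y)]$ and let $\eta\to0$ by monotone convergence. With $u=t(y)$, we get $\langle f,r_x\rangle\to g^2L(t,u)$ and $\langle f,\omega f\rangle\to g^2L(u,u)$, where

$$
L(t,u)=\frac{I(y)-I(x)}{x-y}=\frac{(1-t^2)(1-u^2)(1+tu)}{16\,tu\,(t+u)}.
$$

Hence

$$
\int F_u\,d\rho\le1,\qquad F_u(t)=\frac{g^2x\,L(t,u)^2}{L(u,u)}=\frac{g^2u\,(1-t^2)(1+tu)^2}{2(1+u^2)(t+u)^2}.\tag{20}
$$

By continuity this holds for all $0<u\le1$. At $u=1$ it reads

$$
g^2\int\frac{d\rho}{x+4}=\frac{g^2}4\int(1-t^2)\,d\rho\le1.\tag{21}
$$

For $\delta\le g^2$, choose $u=\delta/g^2$. The integrand of Eq. (19) is then $g^2(2u-t-t^3)/2$. It is at most $4u^2F_u(t)$, because of the polynomial identity

$$
\begin{aligned}
&4u^3(1-t^2)(1+tu)^2-(1+u^2)(t+u)^2(2u-t-t^3)\\
&\quad=(1-u^2)(t-u)^2(t+2u)+2u^2t\left[u(1-t^2)-t(1-u^2)\right]^2\\
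&\qquad+(1-u^2)\,t^3\left[(1+2u^2)(u^2+t^2)+2ut\right],
\end{aligned}\tag{22}
$$

in which every term on the right is nonnegative. Equation (20) therefore gives

$$
N_+<\infty,\quad 0<\delta\le g^2\quad\Longrightarrow\quad-\inf_nE_n\le\frac{4\delta^2}{g^4}.\tag{23}
$$

In this range of $\delta$, any one state with energy below $-4\delta^2/g^4$ proves that bound states exist for all $N$.

### C. Simultaneous appearance of all bound states

Near threshold, the two-photon state is such a state. Fix $g$ and $0<\lambda<1$, and let $\delta\to0^+$. Equations (14) and (15) give

$$
b\sim\frac{4\delta^2}{g^4},\qquad Z\sim\frac{4\sqrt b}{g^2},\qquad D(\lambda b)\sim-\frac{g^2}{2}(1-\sqrt\lambda)\sqrt b .
$$

The first term of $\Pi(\lambda b)$ in Eq. (16) thus has the finite limit $-8/[g^4(1-\sqrt\lambda)]$.

The second term has a positive integrand. On $0<y<4$, including the density of $\nu$, it converges pointwise to

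$$
\frac{g^2T}{\pi(y^2+g^4T^2)\,[y+g^2t(y)]}.
$$

This behaves as $4/(\pi g^4y)$ at small $y$ and is not integrable. By Fatou's lemma, $\Pi(\lambda b)\to+\infty$. Hence $\varepsilon_2>\lambda b$ for small $\delta$, and since $\lambda$ is arbitrary,

$$
\frac{\varepsilon_2}{\varepsilon_1}\to1,\qquad -E_2\sim\frac{8\delta^2}{g^4}.\tag{24}
$$

This is twice the bound in Eq. (23). So $N_+=\infty$ on an interval $0<\delta<\delta_0(g)$, which is the second line of Eq. (3). The same interval serves for every $N$.

### D. Strong coupling

For $g>4$ we use a product trial state. Put the emitter in $\sqrt{1-w}\,|g\rangle+\sqrt w\,|e\rangle$ and the field in the coherent state of amplitude $\sqrt{w(1-w)}\,r_\eta$. As $\eta\to0$, the mean of $G$ tends to $\Delta w-g^2w(1-w)=g^2w^2-\delta w$. Since $G$ conserves $\hat N$, the choice $w=\delta/2g^2$ gives

$$
-\inf_nE_n\ge\frac{\delta^2}{4g^2},\qquad 0<\delta\le2g^2.\tag{25}
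$$

For $g>4$ this exceeds the bound in Eq. (23). Thus $N_+=\infty$ throughout $0<\delta\le g^2$.

Now let $g^2<\delta<2g^2$, put $d=\delta-g^2$, and assume $N_+<\infty$. Since $2-t-t^3\le2(1-t^2)$, Eqs. (19) and (21) give $-E\le dp+4$. Combining this with Eq. (25), we find

$$
\frac{(\delta-2g^2p)^2}{4g^2}+g^2p(1-p)=\frac{\delta^2}{4g^2}-dp\le4.\tag{26}
$$

If $p\le1/2$, then $\delta-2g^2p\ge g^2(1-2p)\ge0$, and the left side is at least $g^2/4>4$. Hence $p>1/2$. Equation (26) also gives $g^2p(1-p)\le4$.

The Cauchy–Schwarz inequality and Eq. (21) give $g^2p^2\le\int(x+4)\,d\rho$. Equations (9), (15) and (21) give

$$
\int x\,d\rho=dp+g^2\int(1-t)\,d\rho\le dp+4 .
$$

Together these yield

$$
(2g^2-\delta)\,p=g^2p(1-p)+g^2p^2-dp\le8+4p.\tag{27}
$$

So $2g^2-\delta\le4+8/p<20$. A finite $N_+$ is therefore impossible for $\delta\le2g^2-20$, which completes the proof of Eq. (3).

With $J$ restored and $g>4J$, upper bound states exist for all $N$ when

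$$
2J-\frac{g^2}{J}<\Omega-\omega_c\le\frac{g^2}J-18J,
$$

and only for $N=1$ when $\Omega-\omega_c\ge g^2/J+2J$. Raising the emitter frequency deepens the single-photon bound state but eventually releases every further photon.

## IV. Multi-photon bound states and their asymmetry

We return to general $g_0,g_1$ and to any bound state on either side. In position space, Eq. (8) reads $a_j\psi=R_j(G_{N-1}-E)\chi$, with

$$
R_j(x)=I(x)\left(g_0q^{|j|}\mp g_1q^{|j-1|}\right),\qquad q=\frac{1-t}{1+t}\in(0,1).
$$

The photon distribution $n_j=\langle a_j^\dagger a_j\rangle$ is therefore a positive mixture of single-photon profiles. For $j\ge0$,

$$
n_{-j}=\int I^2q^{2j}(g_0\mp g_1q)^2d\rho,\qquad n_{1+j}=\int I^2q^{2j}(g_1\mp g_0q)^2d\rho.\tag{28}
$$

Subtracting, we obtain

$$
n_{-j}-n_{1+j}=(g_0^2-g_1^2)\int I^2q^{2j}(1-q^2)\,d\rho.\tag{29}
$$

The integral is positive. Every resonator on the side of the larger coupling thus holds more photons than its mirror image about $j=1/2$.

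The chirality [5,6] is $S=(S_L-S_R)/(S_L+S_R)$, with $S_L=\sum_{j\le0}n_j$ and $S_R=\sum_{j\ge1}n_j$. Equation (29) gives

$$
\operatorname{sgn}S=\operatorname{sgn}(g_0-g_1)\tag{30}
$$

for every $N$, every $\Omega$, and both sides of the continuum.

Perfect chirality, $|S|=1$, requires one of the integrands in Eq. (28) to vanish almost everywhere with respect to $\rho$. This is possible only on the upper side and at a single value of $q$. The measure $\rho$ is then concentrated at one point, so $\chi$ is an eigenvector of $G_{N-1}$. Since the emitter is unexcited in $\chi$, projecting the eigenvalue equation on the unexcited level shows that $\chi$ is an eigenvector of $K$. But the only normalizable eigenvector of $K$ is the vacuum. The perfect chirality found in Ref. [6] therefore occurs only for $N=1$.

## V. Conclusion

We have studied the bound states of a 2LE coupled to two adjacent resonators of a CRA at every excitation number. Their binding energies do not increase with $N$. They exist for all $N$ below the continuum, and also above it when the couplings differ. At equal couplings, the transition of Ref. [6] changes the total number of upper bound states from zero to infinity. A second change, invisible with one excitation, leaves exactly one of them, under the exact condition (17). The larger coupling fixes the direction of the chirality for all $N$, and no multi-photon bound state is perfectly chiral.

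Two questions remain open. First, where Eq. (17) gives $N_+\ge2$ outside the ranges in Eq. (3), we have not shown that $N_+$ is infinite. For $g>4J$ this concerns a frequency interval of width at most $20J$. Second, for $N\ge3$ we have proved existence or absence of a bound state on each side, but not uniqueness. Levels in gaps between continua were not considered.
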